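\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmrk}[thrm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Minchev and Slov\'ak on real analytic quaternionic contact structures in dimension $4n+3$: the curvature functions and their covariant derivatives can be prescribed freely at a point, and the structures depend on $2n+2$ functions of $2n+3$ variables. We treat the whole curvature as one quartic form in $2n+2$ variables, which reduces Cartan's test to a count of monomials.
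\end{abstract}

\title[On the local generality of quaternionic contact geometries]{On the local generality of quaternionic contact geometries: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\setcounter{tocdepth}{2} \tableofcontents

\section{Introduction}

Quaternionic contact (qc) structures were defined by Biquard \cite{Biq} to describe the boundaries at infinity of quaternionic K\"ahler manifolds. Infinitely many of them arise on the sphere $S^{4n+3}$ from LeBrun's deformations of quaternionic hyperbolic space \cite{LeB}. In the other direction, every real analytic qc structure bounds a quaternionic K\"ahler metric, by \cite{Biq} for $n>1$ and by Duchemin \cite{D}, under an integrability condition, for $n=1$.

The question of how many local qc structures there are was answered by Minchev and Slov\'ak. In \cite{MS1} they constructed the canonical coframe of a qc manifold and listed its curvature functions and their covariant derivatives. In \cite{MS2} they proved that these invariants take arbitrary values at a point, and that the real analytic structures depend on $2n+2$ functions of $2n+3$ variables. The main part of that proof is Cartan's test. It is carried out by expanding the Bianchi identities for nine families of curvature functions in a real basis built from cyclic shifts of indices. The characters are then found in three separate ranges, and the last step needs a determinant attached to a linear recurrence. We know of no other proof.

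Here we obtain the same result, Theorem~\ref{main} below, with almost no computation. We write down a system of structure equations whose curvature is a single quartic form $\Phi$ on $\C^{2n+2}$. Its Bianchi identity takes a few lines. Along a suitable flag, its polar equations read
\[
\Phi_{abcd}=\Phi_{a-1,\,b+1,\,c,\,d},
\]
and all the characters follow at once by counting monomials. A comparison of dimensions then shows that this system is the system of qc geometry. We use the Cartan--K\"ahler theorem, and we take from \cite{MS1} the facts that define the invariants in the statement (Theorem~\ref{canonical}). No result of \cite{MS2} is used, and the proof of involutivity is independent of \cite{MS1} as well.

Several ingredients are borrowed. The reduction to an exterior differential system is Cartan's method as presented by Bryant \cite{Bry2}, and is also the one used in \cite{MS2}. The description of curvature by a quartic form, and of its derivative by quintic forms, is classical in hyperk\"ahler and quaternionic K\"ahler geometry; see Salamon \cite{Sal}. Bryant \cite[Table~I and \S1.6]{Bry1} records that the corresponding tableaux are involutive and that such metrics in dimension $4n+4$ depend on $2n+2$ functions of $2n+3$ variables. Our system is modelled on the hyperk\"ahler one, restricted to a hyperplane, but we do not use those results. Finally, our flag is a Kronecker block of a matrix pencil, and the way we use the relations above is the standard reduction of monomials by the quadrics through a rational normal curve.

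\section{Quaternionic contact structures and a system with quartic curvature}

\subsection{Exterior differential systems and Cartan's test}\label{eds}

Let $\g$ be a real matrix Lie algebra of dimension $m$, let $\K$ be a finite-dimensional real vector space, and let $K:\K\to\g\otimes\Lambda^2\g^*$ be linear. We look for a $\g$-valued coframe $\omega$ and a $\K$-valued function $\Phi$ on an $m$-manifold such that
\begin{equation}\label{system}
d\omega+\omega\wedge\omega=K(\Phi).
\end{equation}
Here and below, $\omega$ is used to identify forms on $\g$ with differential forms. For a $\K$-valued one-form $B$ we write $K(B)$ for the three-form whose value on $w,w',w''$ is the cyclic sum of $K(B(w))(w',w'')$.

On $Q=\R^m\times\mathrm{Iso}(\R^m,\g)\times\K$, with coordinates $(x,p,\Phi)$, put
\[
\omega=p\,dx,\qquad \Upsilon=d\omega+\omega\wedge\omega-K(\Phi).
\]
Solutions of \eqref{system} correspond to $m$-dimensional integral manifolds of $\Upsilon$ on which $\omega$ is a coframe. Suppose that there is a linear map $f:\K\to\Hom(\g,\K)$ such that
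\begin{equation}\label{bianchi}
d\Upsilon\equiv-K(\Phi^*)\pmod\Upsilon,\qquad\text{where }\Phi^*=d\Phi+f(\Phi)\circ\omega .
\end{equation}
Given a basis $w_1,\dots,w_m$ of $\g$, set
\begin{gather*}
\K'=\{B\in\Hom(\g,\K):K(B)=0\},\\
\K_k=\{\Phi\in\K:K(\Phi)(w_i,w_j)=0\text{ for all }i,j\le k\},\qquad v_k=\dim\K_{k-1}-\dim\K_k .
\end{gather*}
If $B\in\K'$ vanishes on $w_1,\dots,w_k$, then $B(w_{k+1})\in\K_k$. This gives Cartan's inequality
\begin{equation}\label{cartan}
\dim\K'\le\sum_{k=0}^{m-1}\dim\K_k .
\end{equation}
When $K$ is injective, the right side equals $v_1+2v_2+\dots+mv_m$. If equality holds for some basis, the system is \emph{in involution} and the $v_k$ are its \emph{characters}.

\begin{prop}\label{CK}
Assume \eqref{bianchi} and equality in \eqref{cartan}. For all $\Phi^\circ\in\K$ and $B\in\K'$, the system \eqref{system} has a real analytic solution near $0\in\R^m$ with $\Phi=\Phi^\circ$ and $\Phi^*=B\circ\omega$ at $0$.
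\end{prop}

\begin{proof}
We use Cartan's test and the Cartan--K\"ahler theorem in the following form (\cite[Chapter~III]{BCGGG}; see also \cite[\S\S1.4, 2.1]{Bry2}). Let $\Pi$ be an $m$-dimensional integral element of a real analytic differential ideal generated in positive degrees. Let $\Pi_k$ be a full flag in $\Pi$, and let $c_k$ be the codimension of the polar space of $\Pi_k$. If the integral elements near $\Pi$ form a submanifold of codimension $c_0+\dots+c_{m-1}$ in the Grassmann bundle, then $\Pi$ is tangent to a real analytic integral manifold.

By \eqref{bianchi}, our ideal is generated algebraically by $\Upsilon$ and $K(\Phi^*)$. We can write $\Upsilon=\varpi\wedge\omega$ with $\varpi\equiv dp\,p^{-1}$ modulo $\omega$, and then $(\omega,\varpi,\Phi^*)$ is a coframe of $Q$. An $m$-plane on which $\omega$ is injective is a graph $\varpi=S\circ\omega$, $\Phi^*=B\circ\omega$. It is integral exactly when $S\in\g\otimes S^2\g^*$ and $B\in\K'$. These integral elements therefore form a submanifold of codimension
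\[
m\tbinom m2+m\dim\K-\dim\K'.
\]
Let $\Pi$ be any one of them, and let $\Pi_k\subset\Pi$ correspond under $\omega$ to the span of $w_1,\dots,w_k$. The polar space of $\Pi_k$ is the sum of $\Pi$ and the space of vectors $\xi$ with
\[
\omega(\xi)=0,\qquad \varpi(\xi)w_1=\dots=\varpi(\xi)w_k=0,\qquad \Phi^*(\xi)\in\K_k .
\]
So $c_k=mk+\dim\K-\dim\K_k$, and equality in \eqref{cartan} is the required condition.
\end{proof}

In $c_k-c_{k-1}=m+v_k$, the summand $m$ accounts for the choice of coordinates $x$. If $v_k$ is the last non-zero character of a system in involution, one says that its real analytic solutions \emph{depend on $v_k$ functions of $k$ variables}, modulo diffeomorphisms \cite{Bry2}. This is the meaning of the phrase in \cite{MS2} and in the present paper.

\subsection{Quaternionic contact manifolds}

Let $n\ge1$. A qc structure on a manifold $M$ of dimension $4n+3$ is a distribution $H$ of codimension three which is locally the common kernel of one-forms $\eta_1,\eta_2,\eta_3$ with
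\begin{equation}\label{qc}
d\eta_s(x,y)=2g(I_sx,y),\qquad x,y\in H .
\end{equation}
Here $g$ is a positive definite metric on $H$, and $I_s^2=-1$, $I_1I_2=-I_2I_1=I_3$. One also requires Reeb fields, that is, vector fields $\xi_1,\xi_2,\xi_3$ with
\begin{equation}\label{reeb}
\eta_s(\xi_t)=\delta_{st},\qquad d\eta_s(\xi_t,x)+d\eta_t(\xi_s,x)=0\quad(x\in H).
\end{equation}
This is automatic for $n>1$ \cite{Biq} and is Duchemin's condition for $n=1$ \cite{D}.

\subsection{Conventions for quaternionic matrices}

Repeated indices are summed, and $\dagger$ denotes the conjugate transpose. On $\C^{2n}$ put $\tilde z^\beta=\pi_{\alpha\beta}\overline{z^\alpha}$, where $\pi_{\alpha,\alpha+n}=-\pi_{\alpha+n,\alpha}=1$ for $\alpha\le n$ and the other entries of $\pi$ vanish. The same formula applies to $\C^2$. A vector in $\mathbb H^n$ is written as a $2n\times2$ matrix $(z,\tilde z)$. In particular, a quaternion is a matrix
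\[
x=x_0+x_s\mathbf i_s=\begin{pmatrix}x_0+ix_1&-\overline{x_\C}\\ x_\C&x_0-ix_1\end{pmatrix},\qquad x_\C=x_2+ix_3,
\]
and in this convention $\mathbf i_2\mathbf i_1=\mathbf i_3$.

Let $V=\C^2\oplus\C^{2n}\oplus\C^2$, and let $J$ act by $z\mapsto\tilde z$ on each summand. Put
\[
h(z,z')=z_1^\dagger z_3'+2z_2^\dagger z_2'+z_3^\dagger z_1',\qquad \sigma(z,z')=h(Jz,z').
\]
Then $\sigma$ is a complex symplectic form with $\sigma(Jz,Jz')=\overline{\sigma(z,z')}$. From now on $\g=sp(n+1,1)$ is the algebra of elements of $sp(V,\sigma)$ that commute with $J$, so $m=(n+2)(2n+5)$. Its elements are the matrices
\begin{equation}\label{matrix}
\omega=\begin{pmatrix}-\frac12\varphi&-2F^\dagger&\frac12\psi\\[2pt] \Theta&\Gamma&F\\[2pt] \eta&-2\Theta^\dagger&\frac12\varphi^\dagger\end{pmatrix},
\end{equation}
where $\varphi\in\mathbb H$, $\eta,\psi\in\operatorname{Im}\mathbb H$, $\Gamma\in sp(n)$, and $\Theta=(\theta,\tilde\theta)$, $F=(\phi,\tilde\phi)$ lie in $\mathbb H^n$.

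Let $L\subset V$ be the first summand, with standard basis $u_1$, $u_2=Ju_1$. For a $\g$-valued one-form $\omega$, the condition $(d\omega+\omega\wedge\omega)L=0$ reads
\begin{equation}\label{first}
\begin{aligned}
d\eta&=\tfrac12\eta\wedge\varphi-\tfrac12\varphi^\dagger\wedge\eta+2\Theta^\dagger\wedge\Theta,\\
d\Theta&=\tfrac12\Theta\wedge\varphi-\Gamma\wedge\Theta-F\wedge\eta,\\
d\varphi&=\tfrac12\varphi\wedge\varphi-4F^\dagger\wedge\Theta+\psi\wedge\eta .
\end{aligned}
\end{equation}
Taking first columns gives the equivalent equations
\begin{align*}
d\eta_1&=-\varphi_0\wedge\eta_1-\varphi_2\wedge\eta_3+\varphi_3\wedge\eta_2+2i\,\theta^\alpha\wedge\overline{\theta^\alpha},\\
d\eta_\C&=-(\varphi_0+i\varphi_1)\wedge\eta_\C+i\varphi_\C\wedge\eta_1+2\pi_{\alpha\beta}\,\theta^\alpha\wedge\theta^\beta,\\
d\theta&=-i\phi\wedge\eta_1-\tilde\phi\wedge\eta_\C-\Gamma\wedge\theta-\tfrac12(\varphi_0+i\varphi_1)\wedge\theta-\tfrac12\varphi_\C\wedge\tilde\theta,\\
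d(\varphi_0+i\varphi_1)&=-i\varphi_2\wedge\varphi_3-\psi_1\wedge\eta_1-\overline{\psi_\C}\wedge\eta_\C-4\,\overline{\phi^\alpha}\wedge\theta^\alpha,\\
d\varphi_\C&=-i\varphi_1\wedge\varphi_\C+i\psi_\C\wedge\eta_1-i\psi_1\wedge\eta_\C-4\pi_{\alpha\beta}\,\phi^\alpha\wedge\theta^\beta .
\end{align*}
These are the equations of \cite[Lemma~3.1 and Theorem~3.3]{MS1}, where our $\Gamma$ appears as $\pi^{\alpha\sigma}\Gamma_{\sigma\beta}$.

\subsection{The canonical coframe and its invariants}

For a qc manifold $M$, let $P_o\to M$ be the $\R^+\times SO(3)$-bundle whose local sections are the triples $\eta$ satisfying \eqref{qc}. It carries a tautological form $\eta$. Let $P_1\to P_o$ be the bundle whose local sections are the pairs of one-forms $(\Theta,\varphi)$ on $P_o$, with $\Theta$ semibasic over $M$, that satisfy the first equation in \eqref{first}. It carries tautological forms $\eta,\Theta,\varphi$.

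Let $\mathsf C_0$ be the real vector space of totally symmetric complex arrays
\[
\mathcal S_{\alpha\beta\gamma\delta};\quad \mathcal V_{\alpha\beta\gamma};\quad \mathcal L_{\alpha\beta},\ \mathcal M_{\alpha\beta};\quad \mathcal C_\alpha,\ \mathcal H_\alpha;\quad \mathcal P,\ \mathcal Q,\ \mathcal R
\]
with $\mathfrak j\mathcal S=\mathcal S$, $\mathfrak j\mathcal L=\mathcal L$ and $\mathcal R$ real. Greek indices run from $1$ to $2n$, and $(\mathfrak jT)(z,z',\dots)=\overline{T(\tilde z,\tilde z',\dots)}$. Let $\mathsf C_1$ be the real vector space of all totally symmetric complex arrays
\begin{gather*}
\mathcal A_{\alpha\beta\gamma\delta\epsilon};\quad \mathcal B_{\alpha\beta\gamma\delta},\ \mathcal C_{\alpha\beta\gamma\delta};\quad \mathcal D_{\alpha\beta\gamma},\ \mathcal E_{\alpha\beta\gamma},\ \mathcal F_{\alpha\beta\gamma};\quad \mathcal G_{\alpha\beta},\ \mathcal X_{\alpha\beta},\ \mathcal Y_{\alpha\beta},\ \mathcal Z_{\alpha\beta};\\
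(\mathcal N_1)_\alpha,\dots,(\mathcal N_5)_\alpha;\quad \mathcal U_1,\mathcal U_2,\mathcal U_3,\mathcal W_1,\mathcal W_2,\mathcal W_3 .
\end{gather*}
Put $N=2n+2$ and $s_j=\dim_\C S^j\C^{2n}$. Sorting the monomials in $N$ variables by their degree in the last two, we get
\begin{equation}\label{dims}
\begin{aligned}
\dim\mathsf C_0&=s_4+2s_3+3s_2+4s_1+5=\tbinom{N+3}4,\\
\dim\mathsf C_1&=2(s_5+2s_4+3s_3+4s_2+5s_1+6)=2\tbinom{N+4}5 .
\end{aligned}
\end{equation}

\begin{thrm}[{\cite[Theorem~3.3, Propositions~4.1 and 4.3]{MS1}}]\label{canonical}
On $P_1$ there are unique one-forms $\Gamma,F,\psi$ satisfying \eqref{first}, and \eqref{matrix} is then a coframe. There are functions $\kappa_0:P_1\to\mathsf C_0$ and $\kappa_1:P_1\to\mathsf C_1$ such that
\begin{equation}\label{MSsystem}
d\omega+\omega\wedge\omega=A_0(\kappa_0),\qquad d\kappa_0=A_1(\kappa_0,\kappa_1)\circ\omega,
\end{equation}
where $A_0:\mathsf C_0\to\g\otimes\Lambda^2\g^*$ and $A_1:\mathsf C_0\times\mathsf C_1\to\Hom(\g,\mathsf C_0)$ are affine maps depending only on $n$.
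\end{thrm}

The components of $\kappa_0$ are the \emph{curvature functions}, and those of $\kappa_1$ are their \emph{covariant derivatives}. The first equation in \eqref{MSsystem} is the system studied in \cite{MS2}. The maps $A_0$ and $A_1$ are written out in \cite{MS1}, but their coefficients will play no role here.

The following converse is a routine consequence of the definitions.

\begin{lemma}\label{converse}
A real analytic $\g$-valued coframe satisfying \eqref{first} is locally isomorphic to the canonical coframe of a real analytic qc manifold.
\end{lemma}

\begin{proof}
By \eqref{first}, the system $\eta=\Theta=0$ is completely integrable. Shrink the domain $U$ so that its leaves are the fibres of a submersion $U\to M$. For a vertical vector field $Z$, the Lie derivative of $\eta$ is
\begin{equation}\label{lie}
Z\lrcorner\,d\eta=-\tfrac12\bigl(\eta\,\varphi(Z)+\varphi(Z)^\dagger\eta\bigr),
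\end{equation}
so $\ker\eta$ descends to a distribution $H$ on $M$.

Pull the forms back by any local section of $U\to M$. On $H$ we have $d\eta=2\Theta^\dagger\wedge\Theta$, which is \eqref{qc} for
\[
g(x,y)=2\operatorname{Re}\,\theta(x)^\dagger\theta(y),\qquad \Theta(I_sx)=\Theta(x)\mathbf i_s .
\]
The fields with $\eta_s(\xi_t)=\delta_{st}$ and $\Theta(\xi_t)=0$ satisfy $d\eta_s(\xi_t,x)+d\eta_t(\xi_s,x)=2\delta_{st}\varphi_0(x)$ for $x\in H$. Hence the fields $\xi_t+I_ty$ satisfy \eqref{reeb} if $y\in H$ is defined by $2g(y,\cdot)=\varphi_0|_H$. So $(M,H)$ is a qc manifold.

The value of $\eta$ at a point of $U$ is thus a point of $P_o$, which gives a map $\rho_o:U\to P_o$ over $M$. Since \eqref{lie} vanishes only when $\varphi(Z)=0$, the kernel of $d\rho_o$ is given by $\eta=\Theta=\varphi=0$, and $\rho_o$ is a submersion. Pulling back by local sections of $\rho_o$, we see that the value of $(\Theta,\varphi)$ at a point of $U$ is a point of $P_1$. This gives a map $\rho:U\to P_1$ under which the tautological forms pull back to $\eta,\Theta,\varphi$.

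If $d\rho(Z)=0$, then contraction with $Z$ kills $\eta,\Theta,\varphi,d\Theta$ and $d\varphi$. By \eqref{first},
\[
\Gamma(Z)\Theta+F(Z)\eta=0,\qquad \psi(Z)\eta=4F(Z)^\dagger\Theta .
\]
Hence $\Gamma(Z),F(Z),\psi(Z)$ vanish, and $Z=0$. As $\dim P_1=m$, the map $\rho$ is a local diffeomorphism. The uniqueness in Theorem~\ref{canonical} holds locally, by a cut-off argument, because $\Gamma,F,\psi$ enter \eqref{first} affinely and undifferentiated. So $\rho$ identifies these forms too.
\end{proof}

\subsection{The quartic system and its Bianchi identity}\label{quartic}

Put $X=\omega u_1$ and $Y=\omega u_2=JX$. For a symmetric four-linear form $\Phi$ on $V$, define $K(\Phi)$ by
\begin{equation}\label{defK}
\sigma\bigl(z,K(\Phi)z'\bigr)=\Phi(z,z',X\wedge Y)=\Phi_{ABCD}\,z^Az'^B\,X^C\wedge Y^D .
\end{equation}
It takes values in $sp(V,\sigma)$, since the right side is symmetric in $z,z'$. For any symmetric five-linear forms $\Psi,\Psi'$ on $V$ we have
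\begin{equation}\label{quintic}
K\bigl(\Psi(X,\cdot)+\Psi'(Y,\cdot)\bigr)=0,
\end{equation}
because $X^B\wedge X^C\wedge Y^D$ and $Y^B\wedge X^C\wedge Y^D$ are each skew in two of their indices.

Let $E=V/L\cong\C^N$, and regard forms on $E$ as forms on $V$. We take
\[
\K=\bigl\{\Phi\in S^4E^*:\Phi(J\cdot,J\cdot,J\cdot,J\cdot)=\overline\Phi\,\bigr\}.
\]
This is a real form of $S^4E^*$, so $\dim\K=\binom{N+3}4$. For $\Phi\in\K$, the relations $Y=JX$ and $X=-JY$ show that the right side of \eqref{defK} is conjugated when $z,z'$ are replaced by $Jz,Jz'$. Thus $K(\Phi)$ commutes with $J$ and takes values in $\g$. From now on \eqref{system} refers to this $\K$ and this $K$. Since $K(\Phi)L=0$, every solution satisfies \eqref{first}.

\begin{lemma}\label{bianchilemma}
The system \eqref{system} satisfies \eqref{bianchi}.
\end{lemma}

\begin{proof}
We work on $Q$, with the covariant exterior derivative $\nabla=d+\omega$. It preserves $\sigma$, and its curvature is $\Omega=\Upsilon+K(\Phi)$. Modulo $\Upsilon$ we have $\nabla X=\Omega u_1\equiv0$ and $\nabla Y=\Omega u_2\equiv0$. So $\nabla\Omega=0$ and \eqref{defK} give
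\[
d\Upsilon\equiv-K(\nabla\Phi),\qquad \nabla\Phi(z^4)=d\Phi(z^4)-4\Phi(\omega z,z^3),
\]
where $z^k$ stands for $k$ arguments equal to $z$.

It remains to correct $\nabla\Phi$ so that it takes values in $\K$. Write $z=\lambda(z)u_1+\lambda'(z)u_2+\hat z$, with $\hat z$ in the last two summands of $V$. Define quintic forms by $\Psi(z^5)=5\lambda(z)\Phi(z^4)$ and $\Psi'(z^5)=5\lambda'(z)\Phi(z^4)$, and put
\[
\Phi^*=\nabla\Phi+\Psi(X,\cdot)+\Psi'(Y,\cdot).
\]
By \eqref{quintic}, $K(\Phi^*)=K(\nabla\Phi)$. We have $\Psi(X,z^4)=\lambda(X)\Phi(z^4)+4\lambda(z)\Phi(X,z^3)$, and similarly for $\Psi'$. Also $\omega z=\lambda(z)X+\lambda'(z)Y+\omega\hat z$ and $\lambda(X)+\lambda'(Y)=-\varphi_0$. Therefore
\[
\Phi^*(z^4)=d\Phi(z^4)-4\Phi(\omega\hat z,z^3)-\varphi_0\,\Phi(z^4).
\]
The right side depends only on $z$ modulo $L$ and is conjugated when $z$ is replaced by $Jz$. So $\Phi^*$ is $\K$-valued and has the form required in \eqref{bianchi}.
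\end{proof}

\section{Involutivity of the quartic system}

\subsection{Choosing a flag}

We complexify, so that $\g_\C=sp(V,\sigma)$ and $\K_\C=S^4E^*$. Modulo $L$, the pair $(X,Y)$ consists of the blocks $\Theta$ and $\eta$ of \eqref{matrix}. On $\g_\C$ these are an arbitrary $2n\times2$ matrix and an arbitrary trace-free $2\times2$ matrix. Choose a basis $e_1,\dots,e_N$ of $E$ such that $(e_2,-e_1)$ is the standard basis of the last summand of $V$ and $e_3,\dots,e_N$ span the middle one. Let $e^1,\dots,e^N$ be the dual basis. Then $(X,Y)$ maps $\g_\C$ onto the hyperplane
\[
T=\{(x,y)\in E\oplus E:\ e^2(x)=e^1(y)\}.
\]
For $k\ge0$, let $\mu_k$ be the number of quadruples $1\le a\le b\le c\le d\le N$ with $b\ge k$.

\begin{lemma}\label{upper}
There is a basis of $\g$ for which $\dim\K_k\le\mu_k$ for all $k$. In particular $\K_{N+1}=0$, and $K$ is injective.
\end{lemma}

\begin{proof}
Put $e_0=e_{N+1}=0$. The pairs $(e_i,e_{i-1})$, $1\le i\le N+1$, lie in $T$, so we can choose $w_i\in\g_\C$ mapping to them. Write $\Phi_{abcd}=\Phi(e_a,e_b,e_c,e_d)$. Let $k\le N+1$, and suppose that $\Phi\in S^4E^*$ satisfies $K(\Phi)(w_i,w_j)=0$ for $i,j\le k$. Taking $i=a$ and $j=b+1$ in \eqref{defK}, we get
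\begin{equation}\label{shift}
\Phi_{abcd}=\Phi_{a-1,\,b+1,\,c,\,d}\qquad\text{for }1\le a\le b<k .
\end{equation}
If $\Phi\ne0$, take a non-zero component $\Phi_{abcd}$ with $a\le b\le c\le d$ and $a$ as small as possible. Then $b\ge k$, since otherwise \eqref{shift} would give a non-zero component with a smaller index. So $\Phi$ is determined by its $\mu_k$ components with $b\ge k$. This is the asserted bound for the complex vectors $w_i$.

These bounds are guaranteed by the non-vanishing of finitely many minors, which are polynomials in $(w_1,\dots,w_{N+1})\in\g_\C^{N+1}$. Their product is a non-zero polynomial, so it is non-zero on a dense subset of $\g^{N+1}$. Choose a linearly independent tuple in this subset and extend it to a basis of $\g$.
\end{proof}

\subsection{The characters}

\begin{lemma}\label{lower}
We have $\dim\K'\ge2\binom{N+4}5$.
\end{lemma}

\begin{proof}
By \eqref{quintic}, each pair $\Psi,\Psi'\in S^5E^*$ gives an element $B=\Psi(X,\cdot)+\Psi'(Y,\cdot)$ of $\K'\otimes\C$. It suffices to show that $B=0$ forces $\Psi=\Psi'=0$. Since $T$ contains $(e_i,0)$ for $i\ne2$ and $(0,e_i)$ for $i\ne1$, it forces $\Psi=t\,(e^2)^5$ and $\Psi'=t'(e^1)^5$ for some $t,t'\in\C$. Evaluating on $(e_2,e_1)\in T$ gives $t\,(e^2)^4+t'(e^1)^4=0$, so $t=t'=0$.
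\end{proof}

\begin{prop}\label{involution}
The system \eqref{system} is in involution, $\dim\K'=2\binom{N+4}5$, and the characters are
\begin{equation}\label{characters}
v_k=(k-1)\binom{2n+5-k}2\quad\text{for }1\le k\le 2n+3,\qquad v_k=0\quad\text{for }k>2n+3 .
\end{equation}
\end{prop}

\begin{proof}
A quadruple $a\le b\le c\le d$ contributes $b+1=a+(b-a+1)$ to $\sum_{k\ge0}\mu_k$. Here $a$ counts the integers $r$ with $1\le r\le a$, and $b-a+1$ counts those with $a\le r\le b$. Summed over all quadruples, each of the two terms counts the non-decreasing quintuples in $\{1,\dots,N\}$. Hence $\sum\mu_k=2\binom{N+4}5$. By Lemma~\ref{lower}, inequality \eqref{cartan} and Lemma~\ref{upper},
\[
2\tbinom{N+4}5\le\dim\K'\le\sum_k\dim\K_k\le\sum_k\mu_k=2\tbinom{N+4}5 .
\]
So equality holds throughout, and $\dim\K_k=\mu_k$ for every $k$. Thus $v_k$ is the number of quadruples with $b=k-1$. For $k\le N+1$ there are $k-1$ choices of $a$ and $\binom{N+3-k}2$ choices of $(c,d)$. For larger $k$ there are no such quadruples.
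\end{proof}

\subsection{Main theorem}

\begin{thrm}[Minchev--Slov\'ak \cite{MS2}]\label{main}
Let $n\ge1$, and let $\kappa_0^\circ\in\mathsf C_0$ and $\kappa_1^\circ\in\mathsf C_1$ be arbitrary. There are a real analytic qc structure on a neighbourhood of $0\in\R^{4n+3}$ and a point $q\in P_1$ over $0$ at which the curvature functions and their covariant derivatives take the values $\kappa_0(q)=\kappa_0^\circ$ and $\kappa_1(q)=\kappa_1^\circ$.

Moreover, the structure equations of qc geometry are in involution, with characters \eqref{characters}. The real analytic qc structures in dimension $4n+3$ therefore depend, modulo diffeomorphisms, on $2n+2$ functions of $2n+3$ variables.
\end{thrm}

\begin{proof}
Lemma~\ref{bianchilemma} and Proposition~\ref{involution} allow us to apply Proposition~\ref{CK}. Together with Lemma~\ref{converse}, it gives for every $(\Phi^\circ,B)\in\K\times\K'$ a real analytic qc manifold and a point $q\in P_1$ with the following property. Near $q$ the canonical coframe solves \eqref{system}, and at $q$ we have $\Phi=\Phi^\circ$ and $\Phi^*=B\circ\omega$.

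Comparing \eqref{system} with \eqref{MSsystem} at these points, we find that $K(\K)\subset A_0(\mathsf C_0)$. Now $K$ is injective, and $\dim\K=\dim\mathsf C_0$ by \eqref{dims}. So $A_0$ is injective and has the same image as $K$, and $\ell=A_0^{-1}K:\K\to\mathsf C_0$ is an affine isomorphism. The substitution $\kappa_0=\ell(\Phi)$ thus turns the qc structure equations $d\omega+\omega\wedge\omega=A_0(\kappa_0)$ into \eqref{system}. In particular, the local solutions of \eqref{system} are exactly the canonical coframes of qc structures. The second assertion now follows from Proposition~\ref{involution}, the last non-zero character being $v_{2n+3}=2n+2$.

For the first assertion, fix $\Phi^\circ=\ell^{-1}(\kappa_0^\circ)$, so that $\kappa_0(q)=\kappa_0^\circ$, and let $B$ range over $\K'$. At $q$ we have $d\Phi=(B-f(\Phi^\circ))\circ\omega$. Hence $d\kappa_0|_q$ ranges over an affine subspace of $\Hom(\g,\mathsf C_0)$ of dimension $\dim\K'$. This equals $\dim\mathsf C_1$, by Proposition~\ref{involution} and \eqref{dims}. By \eqref{MSsystem}, the subspace lies in the image of the affine map $A_1(\kappa_0^\circ,\cdot)$ on $\mathsf C_1$. That map is therefore a bijection onto the subspace. Choosing $B$ so that $d\kappa_0|_q=A_1(\kappa_0^\circ,\kappa_1^\circ)\circ\omega$, we get $\kappa_1(q)=\kappa_1^\circ$. Finally, take coordinates on $M$ centred at the image of $q$.
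\end{proof}

\begin{rmrk}
The isomorphism $\ell$ can be read off by expanding \eqref{defK}, although the proof does not need it. Up to constant factors, $\mathcal S$ is the restriction of $\Phi$ to the middle summand of $V$. The groups $\mathcal V$; $\mathcal L,\mathcal M$; $\mathcal C,\mathcal H$; $\mathcal P,\mathcal Q,\mathcal R$ are components of $\Phi$ with one, two, three and four arguments in the last summand. In making this comparison, the term $-4i\,\mathcal C_{\bar\gamma}\,\theta^{\bar\gamma}\wedge(\eta_2+i\eta_3)$ in the formula for $d\psi_2+i\,d\psi_3$ in the arXiv version of \cite{MS2} should be read with coefficient $-4$, as it appears in the Bianchi identity displayed there.
\end{rmrk}

\end{document}
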